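# Ergodic BSDEs with Neumann boundary conditions: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Richou's ergodic BSDE, in which the unknown constant μ appears in the boundary term. We show that μ exists and is unique for all continuous data if and only if the reflected diffusion is uniformly mean ergodic and accumulates local time from every starting point. No convexity, dissipativity or ellipticity is assumed. The driver may grow like $|z|\sqrt{\log|z|}$, and our growth condition is optimal. For smooth data we also treat diffusions that contract only in the directions without noise. In Richou's own setting, this replaces his three sufficient conditions by one necessary and sufficient condition that does not involve the driver.

## 1. The problem and previous results

Let $G=\{\phi>0\}\subset\mathbb R^d$ be nonempty and bounded, with $\phi\in C^2_b(\mathbb R^d)$, $\partial G=\{\phi=0\}$ and $|\nabla\phi|=1$ on $\partial G$. Let $b$ and $\sigma$ be Lipschitz, with values in $\mathbb R^d$ and $\mathbb R^{d\times d_1}$. Let $W$ be a $d_1$-dimensional Brownian motion with its augmented filtration. For $x\in\bar G$, let $(X,K)=(X^x,K^x)$ solve
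$$dX=b(X)\,dt+\sigma(X)\,dW+\nabla\phi(X)\,dK,\qquad X_0=x,\quad K_0=0,$$
where $X$ stays in $\bar G$, and $K$ is continuous, nondecreasing and increases only when $X\in\partial G$. We write
$$\mathcal Lf=\tfrac12\operatorname{Tr}(\sigma\sigma^\top\nabla^2f)+b\cdot\nabla f,\qquad \nabla^\sigma f=(\nabla f)^\top\sigma,$$
and $\|\cdot\|$ for the supremum norm on $\bar G$.

The ergodic BSDE is
$$Y_t=Y_T+\int_t^T[\psi(X_s,Z_s)-\lambda]\,ds+\int_t^T[g(X_s)-\mu]\,dK_s-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T<\infty. \tag{1}$$
A **solution** is a triple $(v,\lambda,\mu)\in C(\bar G)\times\mathbb R^2$ such that, for every $x$, equation (1) holds with $Y=v(X^x)$ and some progressive $Z$ with $E\int_0^T|Z|^2dt<\infty$ for all $T$. The associated PDE is
$$\mathcal Lv+\psi(x,\nabla^\sigma v)=\lambda\ \text{ in }G,\qquad \nabla\phi\cdot\nabla v+g=\mu\ \text{ on }\partial G. \tag{2}$$
The *boundary ergodic problem* is to find $(v,\mu)$ when λ is given.

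**Richou's theorems.** Call (R) the following standing assumptions of [Ri]: $G$ is convex; $\phi,g\in C^{2,1}$; ψ is Lipschitz, with constant κ in $z$; and $\eta+\kappa K_\sigma<0$. Here $K_\sigma$ is the Lipschitz constant of σ, and
$$\eta=\sup_{x\ne y\in\bar G}\frac{(x-y)\cdot(b(x)-b(y))+\frac12|\sigma(x)-\sigma(y)|_{\rm HS}^2}{|x-y|^2}.$$
Under (R), $X$ has a unique invariant probability ν. Put
$$\ell=-\int\mathcal L\phi\,d\nu .$$
For every λ, Richou proves:

- existence of μ, without uniqueness, if $\ell>0$ and ψ is bounded (Theorem 3.5);
- existence and uniqueness of μ if $-\mathcal L\phi>\kappa\|\nabla^\sigma\phi\|$ on all of $\bar G$ (Theorem 3.7);
- existence and uniqueness of μ if $\sigma=\sqrt2I$, $-b$ is the gradient of a uniformly convex function, and κ is small compared with ℓ (Theorem 4.3).

He also gives a variant for nonconvex domains with constant σ, under a modified dissipativity condition.

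**Other results.** Barles and Da Lio [BD], extending Arisawa [Ar], prove existence and uniqueness of $(v,\mu)$ for uniformly elliptic fully nonlinear equations that are globally Lipschitz in the gradient. For equations of the form (2), their existence theorems require $\sigma\sigma^\top$ to be invertible on $\bar G$. For degenerate Bellman equations they study uniqueness of μ through the controlled reflected process.

Madec [Ma] weakens dissipativity for invertible σ and convex, possibly unbounded, $G$. Hu and Madec [HM] prove uniqueness of $v$ for constant invertible σ and bounded convex $G$. Both papers assume that ψ is Lipschitz in $z$. Later work on ergodic BSDEs and ergodic control concerns problems without a boundary term: nondegenerate multiplicative noise [HL, MZ], degenerate noise with concave drivers [GT], fast-growing drivers with dissipative drift [JL], and path dependence [LLT].

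## 2. New results

Let $P_t$ be the semigroup of $X$, and let $A_T=\frac1T\int_0^TP_t\,dt$. A point $x_*$ is **accessible** if, from every starting point, $X$ visits each neighbourhood of $x_*$ with positive probability. We use three conditions on the forward process.

**(B)** $P(K^x_\infty>0)>0$ for every $x\in\bar G$.

**(U)** (Uniform mean ergodicity.) $\delta(T):=\sup_{x,y,D}|A_T(x,D)-A_T(y,D)|\to0$ as $T\to\infty$, where $D$ runs over Borel sets.

For the third condition, fix $q\ge0$ such that
$$(x-y)\cdot\nabla\phi(x)\le q|x-y|^2\qquad(x\in\partial G,\ y\in\bar G). \tag{3}$$
Such a $q$ exists by Taylor's formula, and $q=0$ works if $G$ is convex. For $x\neq y$, put
$$e=\frac{x-y}{|x-y|},\qquad S=\frac{\sigma(x)-\sigma(y)}{|x-y|},\qquad \Sigma=e^\top S-q\nabla^\sigma\phi(x)-q\nabla^\sigma\phi(y),$$
$$\Gamma(x,y)=\frac{e\cdot(b(x)-b(y))}{|x-y|}+\tfrac12|S|_{\rm HS}^2-|e^\top S|^2-q\mathcal L\phi(x)-q\mathcal L\phi(y)+\kappa|\Sigma|.$$

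**(C$_\kappa$)** There is an accessible point, and there is $\varepsilon>0$ such that $\Gamma(x,y)\le-\varepsilon$ whenever $0<|x-y|\le\varepsilon$ and $|e^\top\sigma(y)|\le\varepsilon$.

Thus (C$_\kappa$) asks for contraction only between nearby points, and only in directions where the noise almost vanishes.

A **gauge** is a continuous nondecreasing function $k:[0,\infty)\to[1,\infty)$ with $k(r)=O(\sqrt r)$ at infinity. A continuous driver ψ is **admissible** if
$$|\psi(x,z)-\psi(x,z')|\le C(1+|z|+|z'|)|z-z'| \tag{4}$$
and $|\psi(x,z)|\le h(|z|)$, where $h(r)=(1+r)k(r)$ for a gauge $k$ satisfying
$$\int_1^\infty\frac{dr}{r\,k(r)^2}=\infty. \tag{O}$$
Every continuous driver that is uniformly Lipschitz in $z$ is admissible. Growth of order $|z|\sqrt{\log|z|}$ is also allowed.

**Theorem 1 (dichotomy).** *Assume one of the following.*

- *(I) Condition (U) holds, ψ is admissible, and $g$ is continuous.*
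- *(II) Condition (C$_\kappa$) holds, ψ is Lipschitz in $(x,z)$ with constant κ in $z$, and $\phi,g\in C^{2,1}(\bar G)$.*

*Then $X$ has a unique invariant probability ν. We have $\ell\ge0$, and $\ell>0$ if and only if (B) holds. For every μ there is a solution $(v,\lambda(\mu),\mu)$, with $\lambda(\mu)$ unique and $v$ unique up to an additive constant. Moreover:*

1. *If $\ell>0$, then $\mu\mapsto\lambda(\mu)$ is a decreasing homeomorphism of $\mathbb R$. Hence each λ admits exactly one μ.*
2. *If $\ell=0$, then $\mu\mapsto\lambda(\mu)$ is constant.*
3. *If $\ell>0$ and ψ is Lipschitz in $z$, then $\mu\mapsto\lambda(\mu)$ is bi-Lipschitz. For given λ, the constant μ is then unique even among solutions of (1) from a single starting point with $Y$ bounded, continuous and adapted.*

**Corollary 2.** *Under (R), the condition $\ell>0$ is necessary and sufficient for the existence of μ for every λ. It is also necessary and sufficient for the uniqueness of μ for every λ.*

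Indeed, (R) gives $\Gamma\le\eta+\kappa K_\sigma<0$ with $q=0$, and every point of $\operatorname{supp}\nu$ is accessible (Section 3.1). So (R) implies (II). Each of the three theorems of [Ri] listed above assumes $\ell>0$ or something stronger, so the corollary contains all three.

**Theorem 3 (characterization).** *For arbitrary $G,b,\sigma$ as in Section 1, the following are equivalent.*

- *(a) Conditions (U) and (B) hold.*
- *(b) For every admissible ψ, continuous $g$ and $\lambda\in\mathbb R$, there is a solution $(v,\lambda,\mu)$, with μ unique and $v$ unique up to a constant.*
- *(c) For every $f\in C(\bar G)$, there is a solution with $\psi(x,z)=f(x)$, $g=0$ and $\lambda=0$.*

Condition (U) follows from smoothing at a single accessible point.

**Proposition 4.** *Suppose $x_*\in G$ is accessible. Suppose also that either $\sigma\sigma^\top(x_*)$ is invertible, or $b,\sigma$ are smooth near $x_*$ and satisfy the parabolic Hörmander condition there. Then (U) holds.*

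In particular, Theorem 3 covers uniformly elliptic diffusions in any connected $G$, for which accessibility and (B) are classical. It also covers hypoelliptic diffusions with no noise normal to the boundary, as the next example shows.

**Theorem 5 (sharpness).**

*(a) Let $G$ be the unit disc, $b(x)=(1-x_1,-x_2)^\top$ and $\sigma(x)=(-x_2,x_1)^\top$. Then (U) and (B) hold. Let $k$ be any gauge, $\psi(z)=\int_0^{|z|}k(r)\,dr$, and $g$ continuous. The boundary ergodic problem is solvable for every λ if and only if (O) holds.*

*(b) Let $G=(-1,1)$, $b(x)=-x$, $\sigma(x)=x$, $\psi(x,z)=x+\kappa z$ and $g=0$. If $0\le\kappa<3/2$, then (C$_\kappa$) holds. If $\kappa\ge3/2$, there is no solution for any $(\lambda,\mu)$.*

In example (b), assumption (R) requires $\kappa<1/2$.

**Scope.** We do not treat fully nonlinear equations or unbounded domains. Condition (O) is optimal over the class of diffusions satisfying (U) and (B); we do not claim that it is optimal for each of them. Condition (C$_\kappa$) is sharp in example (b), but we claim only sufficiency in general.

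**Credit for methods.** Vanishing discount and Girsanov linearization come from [BH, FHT], and the idea of inverting $\lambda(\mu)$ comes from [Ri]. Uniform ergodicity was used for ergodic BSDEs on Markov chains in [CH, AC], and its link with the linear Poisson equation is classical [Li]. The growth $|z|\sqrt{\log|z|}$ and test functions for logarithmic drivers appear on finite horizons in [BE, FaHT]. Case (II) uses an asymptotic coupling in the spirit of [HMS], with the boundary weight of [LS]. The barrier in Theorem 5(a) is inspired by [LL].

## 3. Tools

### 3.1 The forward process

The reflected equation has a pathwise unique strong solution, and $x\mapsto X^x$ is continuous in probability, uniformly on compact time intervals [LS, PZ]. Itô's formula gives
$$K_t=\phi(X_t)-\phi(x)-\int_0^t\mathcal L\phi(X)\,ds-\int_0^t\nabla^\sigma\phi(X)\,dW. \tag{5}$$
Hence $K_T^x$ has moments of all orders, bounded in $x$, and $E[K_T-K_\tau\mid\mathcal F_\tau]\le C(1+T)$ for stopping times $\tau\le T$. Also, $x\mapsto K^x$ is continuous in the same sense as $X^x$. Since $K^x$ is monotone, $x\mapsto\int_0^T\gamma(X^x)\,dK^x$ is continuous in every $L^r$, $r<\infty$, when γ is continuous.

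If (B) holds, there are $T,p>0$ such that
$$P(K^x_T>p)>p\quad\text{for all }x. \tag{6}$$
Indeed, the sets $\{x:P(K_j^x>1/j)>1/j\}$ are open and increasing, and they cover the compact set $\bar G$. In the same way, if $V$ is a relatively open neighbourhood of an accessible point, there are $T,p>0$ such that
$$P(X^x\text{ visits }V\text{ during }[0,T])>p\quad\text{for all }x. \tag{7}$$

The process is Feller on a compact space, so every weak limit of $A_{T_j}(x_j,\cdot)$ with $T_j\to\infty$ is invariant. Suppose the invariant probability ν is unique. Then $A_Tf\to\nu(f)$ uniformly for continuous $f$, and so every point of $\operatorname{supp}\nu$ is accessible. By (5),
$$\int EK_T^x\,\nu(dx)=\ell T,\qquad EK_T^x/T\to\ell .$$
Thus $\ell\ge0$, and $\ell>0$ is equivalent to (B).

### 3.2 Changes of measure

On a fixed interval $[0,T]$, write $\|Z\|_*^2=\sup_\tau\|E[\int_\tau^T|Z|^2dt\mid\mathcal F_\tau]\|_{L^\infty}$.

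**Lemma 6.** *Suppose $dY=f\,dt+\gamma\,dK+Z\,dW$, with $|Y|,|\gamma|\le a$ and $|f|\le a(1+|Z|^2)$. Then $\|Z\|_*\le C(a,T)$.*

*Proof.* For $c=2a+2$, Itô's formula gives
$$de^{cY}\ge ce^{cY}\big[(|Z|^2-a)\,dt-a\,dK+Z\,dW\big].$$
Take conditional expectations and use the bound on $E[K_T-K_\tau\mid\mathcal F_\tau]$. ∎

We use the following standard facts on BMO martingales [Ka, Chapters 2–3]. Let $\|\beta\|_*\le a$ and $\|Z\|_*\le a$.

- The variable $\mathcal E=\exp(\int_0^T\beta^\top dW-\frac12\int_0^T|\beta|^2dt)$ is the density of an equivalent probability $Q^\beta$. Under it, $W^\beta=W-\int\beta\,dt$ is a Brownian motion. We write $E^\beta$ for its expectation.
- (Reverse Hölder inequality.) $E^\beta|\xi|\le C\|\xi\|_{L^r(P)}$, where $C$ and $r<\infty$ depend only on $a$.
- (Energy inequality.) $E(\int_0^T|Z|^2dt)^j\le j!\,a^{2j}$.

In particular, $\int Z\,dW^\beta$ is a $Q^\beta$-martingale. Since $E|\log\mathcal E|\le a+a^2$, we also have
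$$P(D)\le e^jQ^\beta(D)+(a+a^2)/j\qquad(D\in\mathcal F_T,\ j>0). \tag{8}$$

To **linearize** ψ between $Z$ and $Z'$ means to set
$$\beta=\frac{\psi(X,Z)-\psi(X,Z')}{|Z-Z'|^2}(Z-Z')^\top,$$
with $\beta=0$ where $Z=Z'$. Then $\psi(X,Z)-\psi(X,Z')=(Z-Z')\beta$. By (4), $\|\beta\|_*\le C(1+\|Z\|_*+\|Z'\|_*)$. If ψ is κ-Lipschitz in $z$, then $|\beta|\le\kappa$.

### 3.3 A growth lemma

This is the only place where the existence proof uses (O). An inequality between differentials means that the difference is a monotone process.

**Lemma 7.** *Let $k$ be a gauge satisfying (O), and let $h(r)=(1+r)k(r)$. For all $a,T,p>0$ there is $R<\infty$ with the following property. If $x\in\bar G$, and $U\ge0$ is a continuous semimartingale with $U_0=0$ and*
$$dU\le(a+h(|Z|))\,dt+a\,dK^x+Z\,dW,$$
*then $P(\sup_{t\le T}U_t\ge R)<p$.*

*Proof.* Replacing $k(r)$ by $\int_r^{r+1}k$, we may assume $k\in C^1$. Since $h(r)=O(r^{3/2})$, there is $\Lambda\ge1$ such that $h(r)\le r^2/(2s)$ whenever $s\ge1$ and $r\ge\Lambda s^2$. For $r\le\Lambda s^2$, writing $\bar k=k(\Lambda s^2)$, we have
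$$h(r)-\frac{r^2}{2s}\le\bar k+r\bar k-\frac{r^2}{2s}\le\bar k+\frac{s\bar k^2}2 .$$
Therefore
$$h(r)-\frac{r^2}{2s}\le2s\,k(\Lambda s^2)^2\qquad(r\ge0,\ s\ge1). \tag{9}$$
Define
$$F(y)=\int_1^{1+y}\frac{ds}{s\,k(\Lambda s^2)^2}.$$
Then $0<F'\le1$ and $F''(y)\le-F'(y)/(1+y)$. The substitution $r=\Lambda s^2$ and (O) give $F(\infty)=\infty$. By Itô's formula and (9) with $s=1+U$,
$$dF(U)\le(a+2)\,dt+a\,dK+F'(U)Z\,dW.$$
Stopping when $U$ reaches $R$, and localizing, yields
$$F(R)\,P(\sup_{t\le T}U_t\ge R)\le(a+2)T+a\sup_xEK_T^x .$$
Take $R$ large. ∎

### 3.4 Two properties of solutions

**Lemma 8.** *Let ψ be continuous and satisfy (4), and let $g$ be continuous. For any solution, $v$ is a viscosity solution of (2). Moreover, $Z^x=\zeta(X^x)$ for a Borel function ζ independent of $x$.*

*Proof.* Let χ be $C^2$, and let $v-\chi$ have a local maximum at $x$. Suppose that $\mathcal L\chi+\psi(\cdot,\nabla^\sigma\chi)<\lambda$ at $x$ and, if $x\in\partial G$, that also $\nabla\phi\cdot\nabla\chi+g<\mu$ at $x$. By Lemma 6 we may linearize between $Z$ and $\nabla^\sigma\chi(X)$, which gives
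$$d(v-\chi)(X)=[\lambda-\mathcal L\chi-\psi(X,\nabla^\sigma\chi)]\,dt+[\mu-g-\nabla\phi\cdot\nabla\chi]\,dK+(Z-\nabla^\sigma\chi)\,dW^\beta .$$
Stop at time 1 or on leaving a small neighbourhood of $x$. The $Q^\beta$-expected increment is strictly positive, contradicting maximality. So $v$ is a subsolution. The supersolution property is symmetric.

Next put $I_r(x)=E\int_0^rZ^x_s\,ds=E\langle v(X^x),W\rangle_r$. The bracket is a limit in probability of Riemann sums. Hence $I_r$ is Borel, and the Markov property gives $I_r(X_t)=E[\int_t^{t+r}Z_s\,ds\mid\mathcal F_t]$. By Lebesgue differentiation, with domination by the Hardy–Littlewood maximal function, $jI_{1/j}(X_t)\to Z_t$ almost everywhere. Take $\zeta=\lim_j jI_{1/j}$ where the limit exists, and $\zeta=0$ elsewhere. ∎

## 4. How λ depends on μ

**Proposition 9.** *Let ψ be admissible and $g$ continuous. Let $(v,\lambda,\mu)$ and $(v',\lambda',\mu')$ be solutions.*

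1. *If $\mu=\mu'$, then $\lambda=\lambda'$. If in addition the invariant probability is unique, then $v-v'$ is constant.*
2. *If (B) fails, then $\lambda=\lambda'$.*
3. *If (B) holds and $\mu>\mu'$, then $\lambda<\lambda'$.*
4. *If (B) holds, then along any sequence of solutions, $\mu\to\pm\infty$ implies $\lambda\to\mp\infty$.*

*Proof.* Put $u=v-v'$. Lemma 6 and linearization give, for every $x$ and $T$,
$$u(x)-E^\beta u(X_T^x)=(\lambda'-\lambda)T-(\mu-\mu')E^\beta K_T^x. \tag{10}$$

(1) The left side is bounded, so letting $T\to\infty$ gives $\lambda=\lambda'$. If $x$ maximizes $u$, then (10) gives $u(X^x_T)=\max u$ almost surely under $Q^\beta$, and hence under $P$. Thus $\nu(u)=\lim A_Tu(x)=\max u$. In the same way $\nu(u)=\min u$.

(2) Choose $x$ with $K^x\equiv0$ almost surely, and let $T\to\infty$ in (10).

(3) Take $x$ maximizing $u$, and $T$ as in (6). The left side of (10) is nonnegative, and $E^\beta K_T^x>0$.

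(4) Fix $a>0$. Take $T,p$ from (6) and $R$ from Lemma 7. Suppose $\lambda\ge-a$ and $\mu>\|g\|$. Start $X$ at a maximum point of $v$, and put
$$U=\max v-v(X)+(\mu-\|g\|)K.$$
Then $U\ge0$, $U_0=0$, and
$$dU=(\psi(X,Z)-\lambda)\,dt+(g(X)-\|g\|)\,dK-Z\,dW\le(a+h(|Z|))\,dt-Z\,dW.$$
By Lemma 7 and (6), the events $\{U_T<R\}$ and $\{K_T>p\}$ intersect. Hence $\mu<\|g\|+R/p$.

Suppose instead that $\lambda\le a$ and $\mu<-\|g\|$. Start at a minimum point and use $U=v(X)-\min v+(|\mu|-\|g\|)K$. The same argument gives $|\mu|<\|g\|+R/p$. Since $a$ is arbitrary, (4) follows. ∎

## 5. Existence for fixed μ

Fix μ and put $\gamma=g-\mu$.

In case (II) we may assume $\gamma=0$. Indeed, $\chi=(\mu-g)\phi$ satisfies $\nabla\phi\cdot\nabla\chi=\mu-g$ on $\partial G$. Subtracting $\chi(X)$ from $Y$ removes the boundary term and replaces the driver by $\mathcal L\chi(x)+\psi(x,z+\nabla^\sigma\chi(x))$. This driver is again Lipschitz, with the same κ.

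### 5.1 Discounted equations

Let $\pi_n$ be the projection onto $\{|z|\le n\}$, and put $\psi_n(x,z)=\psi(x,\pi_nz)$. This driver is Lipschitz in $z$ and satisfies the bounds assumed on ψ, with the same constants. Consider
$$dY=\big(\tfrac1nY-\psi_n(X,Z)\big)dt-\gamma(X)\,dK+Z\,dW. \tag{11}$$
For $f\in C(\bar G)$, let $\mathcal T_tf(x)$ be the value $Y_0$ when the terminal condition is $Y_t=f(X^x_t)$.

Adding $\int_0^\cdot\gamma(X)\,dK$ to $Y$ turns (11) into a standard Lipschitz BSDE. Its $L^2$ stability and Section 3.1 show that $\mathcal T_tf$ is continuous. Uniqueness and the Markov property give $Y_s=\mathcal T_{t-s}f(X_s)$, so $(\mathcal T_t)$ is a semigroup. Linearization gives
$$\|\mathcal T_tf-\mathcal T_tf'\|\le e^{-t/n}\|f-f'\|.$$
These commuting contractions have a common fixed point $v_n\in C(\bar G)$. Thus $Y=v_n(X^x)$ solves (11) on $[0,\infty)$ for every $x$.

From now on, constants do not depend on $n$. We claim that
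$$\|v_n\|\le Cn. \tag{12}$$
Let $c=\|\gamma\|$ and $\bar Y=Y+c\phi(X)$. The coefficient of $dK$ in $d\bar Y$ is $c-\gamma\ge0$. Linearizing $\psi_n$ between $Z$ and the bounded process $Z'=-c\nabla^\sigma\phi(X)$ gives
$$d\bar Y\ge(\tfrac1n\bar Y-C)\,dt+(Z-Z')\,dW^\beta .$$
Hence $\bar Y_0\le e^{-T/n}E^\beta\bar Y_T+Cn$. Letting $T\to\infty$ gives the upper bound in (12). The lower bound follows in the same way from $Y-c\phi(X)$.

Put $w_n=v_n-\min v_n$ and $O_n=\max w_n$. Let $x_n^-$ and $x_n^+$ be a minimum and a maximum point of $w_n$. By (11) and (12), Lemma 7 applies to $w_n(X^{x_n^-})$ and to $O_n-w_n(X^{x_n^+})$. So for all $T,p>0$ there is $R$, independent of $n$, with
$$P\Big(\sup_{t\le T}w_n(X_t^{x_n^-})\ge R\Big)<p,\qquad P\Big(\inf_{t\le T}w_n(X_t^{x_n^+})\le O_n-R\Big)<p. \tag{13}$$

We now show, in each case, that $(w_n)$ is bounded and equicontinuous.

### 5.2 Compactness in case (I)

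**Boundedness.** Choose $T$ with $\delta(T)\le1/2$, and take $R$ from (13) with $p=1/4$. If $O_n\ge2R$, the set $D=\{w_n\ge R\}$ satisfies $A_T(x_n^-,D)<1/4$ and $A_T(x_n^+,D)>3/4$. This contradicts the choice of $T$. Hence $0\le w_n\le2R$.

**Equicontinuity.** Let
$$\omega=\lim_{r\downarrow0}\ \limsup_{n\to\infty}\ \sup_{|x-y|\le r}\big(w_n(x)-w_n(y)\big).$$
Since each $w_n$ is uniformly continuous, it suffices to prove $\omega=0$. The idea is that a limiting jump of maximal size must be preserved by the linear semigroup $P_t$, which (U) forbids.

Along a subsequence, choose $x_n,y_n$ with a common limit such that $w_n(x_n)-w_n(y_n)\to\omega$. Fix $t>0$. Let $(X,K,Z)$ and $(X',K',Z')$ be the processes in (11) started at $x_n$ and $y_n$, and put
$$\Delta_n=w_n(X_t)-w_n(X_t').$$
Lemma 6, applied to $w_n(X)$ and $w_n(X')$, bounds $\|Z\|_*$ and $\|Z'\|_*$ on $[0,t]$ uniformly in $n$. Linearizing $\psi_n$ therefore gives processes $\beta_n$ with $\sup_n\|\beta_n\|_*<\infty$ and
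$$w_n(x_n)-w_n(y_n)=E^{\beta_n}[\Delta_n+\rho_n], \tag{14}$$
where
$$\rho_n=\int_0^t\Big[\psi_n(X,Z')-\psi_n(X',Z')-\frac{w_n(X)-w_n(X')}n\Big]ds+\int_0^t\gamma(X)\,dK-\int_0^t\gamma(X')\,dK'.$$

The function $\psi(x,z)/(1+|z|^2)$ is continuous and vanishes at infinity, so it is uniformly continuous. Hence
$$|\psi_n(x,z)-\psi_n(y,z)|\le\varpi(|x-y|)(1+|z|^2)$$
for a bounded modulus of continuity ϖ independent of $n$. By Section 3.1 and the energy inequality, $\rho_n\to0$ in every $L^r(P)$, $r<\infty$.

Also $X_t-X_t'\to0$ in probability. By the definition of ω and the boundedness of $\Delta_n$, it follows that $(\Delta_n-\omega)^+\to0$ in every such $L^r(P)$. The reverse Hölder inequality and (14) now give
$$E^{\beta_n}|\Delta_n-\omega|=2E^{\beta_n}(\Delta_n-\omega)^+-E^{\beta_n}(\Delta_n-\omega)\longrightarrow0 .$$
By (8), $\Delta_n\to\omega$ in $P$-probability. Therefore
$$P_tw_n(x_n)-P_tw_n(y_n)\to\omega\qquad\text{for every }t>0.$$
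Average over $t\in[0,T']$. Dominated convergence gives
$$\omega=\lim_n\big[A_{T'}w_n(x_n)-A_{T'}w_n(y_n)\big]\le2R\,\delta(T').$$
Letting $T'\to\infty$ proves $\omega=0$.

### 5.3 Compactness in case (II)

Put $M_n=1+O_n$. We shall prove that, for some $\theta>0$,
$$|w_n(x)-w_n(y)|\le CM_n|x-y|^{\theta/2}. \tag{15}$$
This suffices. By (15), the accessible point has a neighbourhood $V$, independent of $n$, on which $w_n$ oscillates by at most $M_n/2$. By (7) and (13), $\inf_Vw_n<R$ and $\sup_Vw_n>O_n-R$. Hence $O_n\le2R+(1+O_n)/2$. So $O_n$ is bounded, and (15) gives equicontinuity.

**The coupling.** The function Γ is bounded. By (C$_\kappa$), we can therefore fix $N\ge0$ such that
$$\Gamma(x,y)-N|e^\top\sigma(y)|^2\le-\varepsilon\qquad\text{for }0<|x-y|\le\varepsilon .$$
Let $X=X^x$, and let $\tilde X$ start at $y$ and solve
$$d\tilde X=b(\tilde X)\,dt+\sigma(\tilde X)(dW+u\,dt)+\nabla\phi(\tilde X)\,d\tilde K,\qquad u=N\sigma(\tilde X)^\top\xi,\quad \xi=X-\tilde X .$$
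The pair $(X,\tilde X)$ solves a normally reflected equation in $G\times G$ with Lipschitz coefficients. This domain satisfies uniform exterior sphere and interior cone conditions, so there is a pathwise unique strong solution [Sa]. In particular, ξ stays at 0 once it reaches 0.

Choose $r_0\in(0,\varepsilon]$ so small that $|q\nabla^\sigma\phi(\tilde X)u|\le\varepsilon/2$ when $|\xi|\le r_0$. It is enough to prove (15) for $0<|x-y|<r_0$. Let $\tau=\inf\{t:|\xi_t|\ge r_0\}$ and
$$\Phi=\log|\xi|-q\phi(X)-q\phi(\tilde X).$$
By (3), the $dK$ and $d\tilde K$ terms in $d\Phi$ are nonpositive. Let β be any progressive process with $|\beta|\le\kappa$. Before τ, and while $\xi\ne0$, Itô's formula gives
$$d\Phi\le\big[\Gamma-N|e^\top\sigma(\tilde X)|^2-q\nabla^\sigma\phi(\tilde X)u\big]dt+\Sigma\,dW^\beta\le-\tfrac\varepsilon2\,dt+\Sigma\,dW^\beta,$$
where $\Gamma,e,\Sigma$ are evaluated at $(X,\tilde X)$.

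Choose $\theta\in(0,2]$ with $\theta\sup|\Sigma|^2\le\varepsilon/2$, and put $c=\theta\varepsilon/4$. Then $\exp(ct+\theta\Phi_t)$, stopped at τ and set to 0 when $\xi=0$, is a $Q^\beta$-supermartingale. To see this, first stop also when $|\xi|\le1/j$, and then let $j\to\infty$. Consequently,
$$Q^\beta(\tau\le t)\le C|x-y|^\theta,\qquad E^\beta\big[|\xi_t|^2\,1_{t<\tau}\big]\le Ce^{-ct}|x-y|^\theta. \tag{16}$$

**The backward estimate.** Fix an integer horizon $T$. The process $\tilde W=W+\int u\,dt$ is a Brownian motion under an equivalent measure, and $\tilde X$ is the reflected diffusion driven by $\tilde W$. So $v_n(\tilde X)$ satisfies (11) with $\tilde W$ in place of $W$, for some process $\tilde Z$. Linearize $\psi_n$ between $Z$ and $\tilde Z$, obtaining $|\beta|\le\kappa$.

Under $Q^\beta$, the process $w_n(\tilde X)$ takes values in $[0,M_n]$, and by (12) its drift is bounded by $C(1+|\tilde Z|)$. Itô's formula for its square, localization and Young's inequality give
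$$E^\beta\int_j^{j+1}|\tilde Z|^2ds\le CM_n^2\qquad(j=0,\dots,T-1). \tag{17}$$
The same bound holds for $Z$. Subtracting the two equations gives
$$w_n(x)-w_n(y)=E^\beta\Big[e^{-(T\wedge\tau)/n}\big(w_n(X)-w_n(\tilde X)\big)_{T\wedge\tau}+\int_0^{T\wedge\tau}e^{-s/n}\big(\psi_n(X,\tilde Z)-\psi_n(\tilde X,\tilde Z)+\tilde Zu\big)ds\Big].$$
The integrand is at most $C(1+|\tilde Z|)|\xi|$ in absolute value. Apply Cauchy–Schwarz on each unit interval, and use (16) and (17):
$$|w_n(x)-w_n(y)|\le M_n\big(e^{-T/n}+C|x-y|^\theta\big)+CM_n|x-y|^{\theta/2}\sum_{j\ge0}e^{-cj/2}.$$
Letting $T\to\infty$ proves (15).

### 5.4 Passing to the limit

In both cases, Arzelà–Ascoli and (12) give a subsequence along which $w_n\to v$ and $v_n/n\to\lambda$ uniformly, where λ is a constant.

Fix $x$ and $T$, and let $Z^n$ be the process in (11). By Lemma 6, $E\int_0^T|Z^n|^2dt$ is bounded, so the $dt$ coefficients in (11) are bounded in $L^1$. Apply Itô's formula to $(w_n-w_j)^2(X)$. The $dK$ terms cancel, and we obtain
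$$E\int_0^T|Z^n-Z^j|^2dt\le\|w_n-w_j\|^2+C_T\|w_n-w_j\|.$$
Thus $Z^n$ converges in $L^2([0,T]\times\Omega)$ to some $Z$, and so does $\pi_nZ^n$. By (4), $\psi_n(X,Z^n)\to\psi(X,Z)$ in $L^1$. Passing to the limit in (11) shows that $(v,\lambda,\mu)$ is a solution.

In case (I), the bounds obtained for $\|v\|$ and $|\lambda|$ depend on μ only through an upper bound for $\|g-\mu\|$.

## 6. Proofs of Theorems 1 and 3 and Proposition 4

**Proof of Theorem 1.** In case (I), two invariant probabilities differ by at most $\delta(T)$ on every Borel set, so they coincide. In case (II), apply Section 5 with $\psi=f(x)$ Lipschitz and $g=\mu=0$. Taking expectations in (1) shows that $A_Tf$ converges uniformly to a constant. So all invariant probabilities agree on Lipschitz functions, and they coincide.

Section 3.1 now gives the statements about ℓ, and Section 5 gives existence. Proposition 9 gives uniqueness and item 2. If $\ell>0$, it also shows that $\lambda(\cdot)$ is strictly decreasing, with limits $\mp\infty$ at $\pm\infty$.

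For item 1 it remains to prove continuity. Let $\mu>\mu'$, and use (10) with $T=1$ at a minimum point of $u$:
$$0\le\lambda(\mu')-\lambda(\mu)\le(\mu-\mu')E^\beta K_1. \tag{18}$$
If ψ is κ-Lipschitz in $z$, then $|\beta|\le\kappa$ and so $E^\beta K_1\le C$. In case (I), the last sentence of Section 5 and Lemma 6 bound $\|\beta\|_*$, and hence $E^\beta K_1$, for $\mu,\mu'$ in bounded sets. So $\lambda(\cdot)$ is locally Lipschitz.

For item 3, take $T,p$ from (6), and let $|\beta|\le\kappa$. For $D\in\mathcal F_{s+T}$, the conditional Cauchy–Schwarz inequality gives
$$Q^\beta(D\mid\mathcal F_s)\ge e^{-\kappa^2T}P(D\mid\mathcal F_s)^2 .$$
Apply this to $D=\{K_{s+T}-K_s>p\}$ and use the Markov property under $P$. This yields
$$E^\beta K_{jT}\ge j\,p^3e^{-\kappa^2T}\qquad(j\ge1). \tag{19}$$
Equation (10) at a maximum point of $u$, together with (19), gives the lower Lipschitz bound. The upper bound is (18).

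Finally, (10) holds for any two bounded adapted solutions from one starting point, with $Y-Y'$ in place of $u(X)$. If $\lambda=\lambda'$, it shows that $|\mu-\mu'|E^\beta K_{jT}$ is bounded in $j$. By (19), $\mu=\mu'$. ∎

**Proof of Theorem 3.** Theorem 1 gives (a)⇒(b), and (b)⇒(c) is immediate.

Assume (c), and let $(v_f,0,\mu_f)$ be a solution for $f$. Taking expectations in (1) gives
$$|TA_Tf(x)-\mu_fEK_T^x|\le2\|v_f\|\qquad\text{for all }x,T.$$
For $f=1$, this forces $\mu_1>0$ and $EK^x_T=T/\mu_1+O(1)$, uniformly in $x$. So (B) holds. Substituting back, we find
$$\sup_{T,x,y}T\,|A_Tf(x)-A_Tf(y)|<\infty\qquad\text{for each }f\in C(\bar G).$$
By the Banach–Steinhaus theorem, the signed measures $T(A_T(x,\cdot)-A_T(y,\cdot))$ are bounded in total variation. Hence $\delta(T)\le C/T$. ∎

**Proof of Proposition 4.** This is a Doeblin argument. Under either hypothesis, the diffusion killed on leaving a small ball around $x_*$ has a transition density that is jointly continuous for positive times and interior points. See [LSU, Ch. IV, §16] for the elliptic case and [IK] for the Hörmander case.

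This density is bounded below by a positive constant near some point $(t_0,x_*,y_0)$. So the resolvent $\mathcal R=\int_0^\infty e^{-t}P_t\,dt$ satisfies $\mathcal R(x,\cdot)\ge\pi$ for all $x$ in an open neighbourhood $V$ of $x_*$, where π is a nonzero measure. The function $\mathcal R(\cdot,V)$ is lower semicontinuous, and it is positive by accessibility. It is therefore at least some $c>0$. Thus $\mathcal R^2(x,\cdot)\ge c\pi$ for all $x$, and $\mathcal R^2$ strictly contracts oscillations.

Let ν be invariant and $f=1_D-\nu(D)$. Each $\mathcal R^jf$ has ν-mean zero, so $H=\sum_{j\ge0}\mathcal R^jf$ converges uniformly, with $\|H\|\le C$ independently of $D$. Since $f=H-\mathcal RH$, we have $TA_Tf=\mathcal RH-P_T\mathcal RH$. Hence $\delta(T)\le4C/T$. ∎

## 7. Proof of Theorem 5

In both examples we take $\phi=(1-|x|^2)/2$ near $\bar G$.

### Part (a)

Write $s=|x|^2$. Then
$$\mathcal Ls=2x_1-s,\qquad\nabla^\sigma s=0,\qquad\mathcal Lx_2=-x_2,\qquad\nabla^\sigma x_2=x_1. \tag{20}$$

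**Conditions (B) and (U).** Itô's formula and convexity give $|X_t^x-X_t^y|^2\le e^{-t}|x-y|^2$, so ν is unique. By (20), $\ell=\nu(x_1-s/2)$.

If $\ell=0$, the stationary process has $K\equiv0$, so $\nu(1-x_1)=\nu(\mathcal Lx_1)=0$. Then $\nu=\delta_{(1,0)}$ and $\ell=1/2$, a contradiction. So (B) holds.

Suppose $\nu(G)=0$. Then the stationary process $(X_1,X_2)$ stays on the circle, and (5) gives $dK=(X_1-\frac12)\,dt$. Hence $X_1\ge\frac12$ and
$$dX_2=-X_2(X_1+\tfrac12)\,dt+X_1\,dW .$$
The bounded process $e^{16X_2}$ then has drift at least $8e^{-16}$, which is impossible. So $\operatorname{supp}\nu$ meets $G$, and there is an accessible interior point.

The Stratonovich drift is $V_0=(1,0)^\top-x/2$. We have $[V_0,\sigma]=(0,1)^\top$ and $[[V_0,\sigma],\sigma]=(-1,0)^\top$. So the parabolic Hörmander condition holds everywhere, and Proposition 4 gives (U).

If (O) holds, then ψ is admissible and Theorem 1 applies. Assume now that (O) fails. We construct a barrier that bounds λ from below.

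**Two auxiliary functions.** For $t\in\mathbb R$, put
$$m_0(t)=\inf_{r\ge0}\big\{k(e^{(t-r)/2})+r/4\big\}.$$
This function is nondecreasing and $\frac14$-Lipschitz, with $1\le m_0(t)\le k(e^{t/2})$. For $t\ge0$ it is at least $\min\{k(e^{t/4}),t/8\}$. Since (O) fails, $\int_0^\infty m_0^{-2}<\infty$.

Convolve $m_0$ with a smooth probability density supported in $[0,1]$. This gives a smooth function $m$ with
$$1\le m(t)\le k(e^{t/2}),\qquad0\le m'\le\tfrac14,\qquad\int_0^\infty m^{-2}<\infty .$$
In particular $m(t)\to\infty$, and $m(t)\le t/2$ for large $t$. Since $\int_{-\infty}^0m^{-2}=\infty$, we can define $n(s)$ for $s<1/2$ by
$$\int_{n(s)}^\infty m^{-2}=\tfrac15\big(\tfrac12-s\big).$$
Then $n'=m(n)^2/5$, and $n(s)\to\infty$ as $s\uparrow1/2$.

**The barrier.** On the disc $\{s<1/2\}$, set
$$u=n(s)+m(n(s))\,x_2,\qquad w=-e^u .$$
Below, $m$ and $m'$ are evaluated at $n(s)$. By (20), $\nabla^\sigma u=mx_1$. Since $1+m'x_2\in[\frac34,\frac54]$,
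$$\mathcal Lu=\tfrac15m^2(2x_1-s)(1+m'x_2)-mx_2\le\tfrac12m^2|x_1|-\tfrac3{20}sm^2+m .$$
For $s$ near $1/2$ we have $u\ge n/2$. The inequality $\psi(z)\ge k(\rho)(|z|-\rho)^+$, with $\rho=e^{n/2}$, then gives
$$\psi(\nabla^\sigma w)\ge e^u\big(m^2|x_1|-m\big).$$
We have $\mathcal Lw=-e^u(\mathcal Lu+\frac12m^2x_1^2)$ and $x_1^2\le|x_1|$. Hence, for $s$ near $1/2$,
$$\mathcal Lw+\psi(\nabla^\sigma w)\ge e^u\big(\tfrac3{20}sm^2-2m\big)\ge0 .$$
By continuity on the remaining compact disc, $\mathcal Lw+\psi(\nabla^\sigma w)\ge-M$ on all of $\{s<1/2\}$, for some finite $M$.

Let $(v,\lambda,\mu)$ be any solution. Since $w\to-\infty$ as $s\uparrow1/2$, the function $v-w$ attains its minimum over $\{s<1/2\}$. The driver satisfies (4), so Lemma 8 applies. At the minimum point it gives
$$\lambda\ge\mathcal Lw+\psi(\nabla^\sigma w)\ge-M.$$
Thus no μ exists when $\lambda<-M$. ∎

### Part (b)

With $q=0$ we have $\Gamma\equiv\kappa-3/2$. The point 0 is accessible, because $E|X_t^x|^2\le e^{-t}$. So (C$_\kappa$) holds for $\kappa<3/2$.

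Let $\kappa\ge3/2$, and suppose that $(v,\lambda,\mu)$ is a solution. Let $(X,K)$ start at 1. The process started at $-1$ is then $(-X,K)$. With the constant drift $\beta=\kappa$, equation (1) gives
$$v(\pm1)=E^\beta\Big[v(\pm X_T)\pm\int_0^TX_t\,dt-\lambda T-\mu K_T\Big].$$
Subtracting the two identities shows that $\int_0^TE^\beta X_t\,dt\le2\|v\|$ for all $T$.

Under $Q^\beta$, the process $-\log X$ is a Brownian motion with drift $3/2-\kappa\le0$, reflected at 0. By Skorokhod's formula, its value at time $t$ is stochastically dominated by $|B_t|$, where $B$ is a standard Brownian motion. Hence
$$E^\beta X_t\ge Ee^{-|B_t|}\ge c(1+t)^{-1/2}.$$
This is not integrable on $[0,\infty)$, a contradiction. ∎
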